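\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\rr}{\mathbf{r}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Radiative transfer in turbid media and sharp bounds on the
Kubelka-Munk function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the diffuse reflectance $R_\infty$ of a semi-infinite turbid
medium, as given by the three-dimensional radiative-transfer equation, obeys
$2\lambda_a/\lambda_t\le(1-R_\infty)^2/2R_\infty<3\lambda_a/\lambda_t$.
Here $\lambda_a$ and $\lambda_t$ are the inverse absorption and transport
mean free paths, and the illumination is diffuse. The result holds for every
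phase function and every strength of absorption, and neither constant can be
improved. The Kubelka-Munk function therefore measures $\lambda_a/\lambda_t$
to within $20\%$, even where light does not diffuse. At given
$\lambda_a/\lambda_t$ the reflectance is largest for pure backscattering.
We also bound the two Kubelka-Munk coefficients separately and compare the
bounds with the values proposed in the literature.
\end{abstract}
\maketitle

\section{Introduction}

Reflectance spectra of powders, paints, paper and tissue are commonly
converted into absorption spectra by means of the function
\begin{equation}\label{F}
F=\frac{(1-R_\infty)^2}{2R_\infty},
\end{equation}
where $R_\infty$ is the diffuse reflectance of an opaque layer. In the
two-flux theory of Kubelka and Munk \cite{km31,kubelka48}, $F$ equals the
ratio $K/S$ of two phenomenological coefficients. To interpret a measurement
one must relate this ratio to the inverse mean free paths for absorption,
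$\lambda_a$, and transport, $\lambda_t$.

Several such relations have been proposed. Approximations to the
radiative-transfer equation for weak absorption give $K=2\lambda_a$ and
$S\simeq\frac34\lambda_t$, with various corrections to $S$ of order
$\lambda_a$ \cite{mudgett71,gate74,star88}. These have been tested
numerically \cite{thennadil08} and extended to larger systems of equations
\cite{sandoval14}. Schirmacher and Ruocco \cite{sr23} average the diffusion
equation laterally and obtain $K=\lambda_a$ and $S=\frac32\lambda_t$.
Zeller \cite{zeller26} identifies the two-flux equations as a Galerkin
projection, in which $S$ is set by the backscattered fraction, and evaluates
the projection error in examples. In atmospheric optics, van de Hulst
\cite{vdh74} found from computed examples that $R_\infty$ depends on little
else than $\lambda_a/\lambda_t$. These treatments rest on an angular
truncation or on selected phase functions. To our knowledge, the range of
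values which the transfer equation itself allows for $F\lambda_t/\lambda_a$
has not been determined.

Here we show that this range is exactly the interval $[2,3)$. The second
section states the result and introduces the reflection matrix. In the third
section we derive the two bounds and show that they are optimal. The fourth
section treats $K$ and $S$ separately. Earlier results are discussed in the
fifth section, and the sixth contains our conclusions.

\section{Radiative transfer and the Kubelka-Munk function}

\subsection{The reflection problem}

A homogeneous medium fills the half-space $z>0$. Light is absorbed at the
rate $\lambda_a>0$ and scattered at the rate $\lambda_s<\infty$ per unit
length. The scattering angle $\gamma$ has an arbitrary probability
distribution, which may contain delta peaks, and the azimuth $\varphi$ is
uniform. A collision changes the direction cosine $\mu$ with respect to the
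$z$ axis into
\begin{equation}\label{coll}
\mu'=\mu\cos\gamma+\sqrt{1-\mu^2}\,\sin\gamma\cos\varphi .
\end{equation}
We define
\begin{equation}
\lambda_t=\lambda_s\big(1-\av{\cos\gamma}\big),\qquad x=\lambda_t/\lambda_a,
\end{equation}
and assume $x>0$. For diffuse illumination, the intensity is the bounded
solution of
\begin{equation}\label{rte}
\Big(\mu\frac{\partial}{\partial z}+\lambda_a\Big)I=-\lambda_s(1-\PP)I,
\qquad I(0,\mu)=1\quad(\mu>0),
\end{equation}
and the reflectance is
\begin{equation}
R_\infty=\int_0^1 2\mu\,I(0,-\mu)\,d\mu .
\end{equation}
The operator $\PP$ averages over the collision (\ref{coll}). Its
eigenfunctions are the Legendre polynomials $P_l(\mu)$, with eigenvalues
$\av{P_l(\cos\gamma)}$ \cite{chandra}. It is therefore self-adjoint and
commutes with $\mu\to-\mu$.

Our main result is the following. \emph{For every phase function and every
$x>0$,}
\begin{equation}\label{main}
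\boxed{\;2\,\frac{\lambda_a}{\lambda_t}\;\le\;
\frac{(1-R_\infty)^2}{2R_\infty}\;<\;3\,\frac{\lambda_a}{\lambda_t}\;}
\end{equation}
\emph{Pure backscattering gives equality on the left for every $x$. Every
number in $[2,3)$ is the value of $xF$ for some medium.}

With $\beta=(1-R_\infty)/(1+R_\infty)$ we have $F=2/(\beta^{-2}-1)$, so that
Eq.~(\ref{main}) is equivalent to
\begin{equation}\label{mainb}
(1+x)^{-1/2}\le\beta<\big(1+\tfrac23x\big)^{-1/2}.
\end{equation}

In the derivations we choose the unit of length such that $\lambda_a=1$. We
use the standard path representation of Eq.~(\ref{rte}), which is its
expansion in the number of collisions. A photon starts at the origin of an
infinite medium and collides at the rate $\lambda_s$. After a path length
$\ell$ it has position $\rr_\ell$, depth $Z_\ell$ and direction cosine
$\mu_\ell$. It is absorbed at an independent length $\tau$ with density
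$e^{-\tau}$. Then $R_\infty$ is the probability that $Z_\ell<0$ for some
$\ell\le\tau$, if $\mu_0$ has the density $2\mu_0$ on $(0,1)$. More
generally, $I(z,\mu)$ is the probability that a photon starting at depth $z$
with cosine $-\mu$ reaches the surface. In particular $0\le I\le e^{-z}$.

\subsection{Reduction to finitely many channels}\label{channels}

It is convenient to work with matrices and take a limit at the end. We divide
$[-1,1]$ into $2n$ equal cells with midpoints $\pm m_i$, where
$m_i=(i-\frac12)/n$. In the $n$-channel model the photon always flies with
one of these cosines. At a collision its cosine is redrawn uniformly within
the cell, transformed by Eq.~(\ref{coll}), and rounded to the nearest
midpoint.

Let $f_{ij}$ be the rate of the transitions $\pm m_i\to\pm m_j$, and $b_{ij}$
that of $\pm m_i\to\mp m_j$. Both matrices have nonnegative entries, and both
are symmetric because of the symmetries of $\PP$. Before rounding, the mean
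cosine after a collision in channel $m_i$ is $m_i\av{\cos\gamma}$. Hence
\begin{equation}\label{drift}
\sum_j\big[f_{ij}(m_i-m_j)+b_{ij}(m_i+m_j)\big]=x\,m_i+e_i,
\qquad |e_i|\le\frac{\lambda_s}{2n}.
\end{equation}

To see that the model converges, construct the true path and the channel path
from the same flight lengths, the same angles $\gamma,\varphi$, the same
$\tau$ and the same $\mu_0$ (rounded for the channel path). There are
finitely many collisions, and the map (\ref{coll}) is continuous. The depths
therefore converge uniformly on $[0,\tau]$ as $n\to\infty$. With probability
one, neither a collision point nor the end point of the true path lies in the
plane $z=0$. For large $n$ the two paths thus either both enter $z<0$ or both
do not. By dominated convergence, the reflectance $R_\infty^{(n)}$ and the
mean $\av{|Z_\tau|}$ of the channel model tend to their true values.

\subsection{The reflection matrix}\label{matrix}

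This subsection applies to any symmetric nonnegative rates $f_{ij},b_{ij}$.
Let $I_\pm(z)$ be the vectors of intensities in the channels $\pm m_i$. As is
usual for discrete ordinates \cite{stamnes81}, we pass to
$u=(I_++I_-)/2$ and $w=(I_+-I_-)/2$. The transfer equation becomes
\begin{equation}\label{uw}
\frac{du}{dz}=-Bw,\qquad \frac{dw}{dz}=-Au,
\end{equation}
with
\begin{align}
m_i(Au)_i&=u_i+\sum_j(f_{ij}+b_{ij})(u_i-u_j),\label{A}\\
m_i(Bw)_i&=w_i+\sum_j\big[f_{ij}(w_i-w_j)+b_{ij}(w_i+w_j)\big].\label{B}
\end{align}
We use the scalar product $(u,w)=\frac2n\sum_im_iu_iw_i$, in which the vector
$\one=(1,\dots,1)$ has norm one. The matrices $A$ and $B$ are self-adjoint
and positive definite, with the quadratic forms
\begin{align}
\tfrac n2(u,Au)&=\sum_iu_i^2
 +\tfrac12\sum_{ij}(f_{ij}+b_{ij})(u_i-u_j)^2,\label{formA}\\
\tfrac n2(w,Bw)&=\sum_iw_i^2
 +\tfrac12\sum_{ij}\big[f_{ij}(w_i-w_j)^2+b_{ij}(w_i+w_j)^2\big].\label{formB}
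\end{align}
Inequalities between matrices will always refer to quadratic forms.

The equation
\begin{equation}\label{riccati}
XBX=A
\end{equation}
has the unique positive definite solution
$X=B^{-1/2}(B^{1/2}AB^{1/2})^{1/2}B^{-1/2}$, known as the geometric mean of
$B^{-1}$ and $A$ \cite{bhatia}. The square root preserves the order of
positive definite matrices, and the inverse reverses it \cite{bhatia}. Thus
$X$ increases with $A$. The same argument, applied to $X^{-1}AX^{-1}=B$,
shows that $X$ decreases with $B$. For $A=B$ we have $X=1$.

The solutions of Eq.~(\ref{uw}) are spanned by $u=e^{\mp zBX}u(0)$,
$w=\pm Xu$. Since $BX$ has positive eigenvalues, the bounded ones are those
with $w=Xu$. Consequently $I_-(0)=\RR I_+(0)$, where
\begin{equation}\label{R}
\RR=\frac{1-X}{1+X}=\frac{2}{1+X}-1,
\qquad R_\infty^{(n)}=(\one,\RR\one).
\end{equation}
The matrix $\RR$ is self-adjoint, has its spectrum in $(-1,1)$, and decreases
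with $X$. By the path representation, $\RR_{ij}$ is the probability that a
photon entering in channel $m_i$ leaves in channel $-m_j$. All entries of
$\RR$ are therefore nonnegative.

\section{Derivation of the reflectance bounds}

\subsection{Upper bound on the reflectance}

\subsubsection{A comparison medium}

We first replace every collision that changes the hemisphere by an exact
reversal. We keep the rates $f_{ij}$ and substitute for $b_{ij}$ the diagonal
matrix
\begin{equation}
\tilde b_{ij}=\delta_{ij}\sum_kb_{ik}\,\frac{m_i+m_k}{2m_i}.
\end{equation}
This leaves Eq.~(\ref{drift}) unchanged. Quantities of the new medium carry a
tilde.

Diagonal rates do not contribute to the form (\ref{formA}), so that
$\tilde A\le A$ and $\tilde A\le\tilde B$. Inserting the Cauchy-Schwarz
inequality
\begin{equation}
(w_i+w_j)^2\le(m_i+m_j)\Big(\frac{w_i^2}{m_i}+\frac{w_j^2}{m_j}\Big)
\end{equation}
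into the form (\ref{formB}) gives $B\le\tilde B$. The monotonicity properties
of Sec.~\ref{matrix} now yield $\tilde X\le X$ and $\tilde X\le1$, that is,
\begin{equation}\label{compare}
\tilde\RR\ge\RR,\qquad\tilde\RR\ge0 .
\end{equation}
The comparison medium reflects at least as much as the original one. Its
reflection matrix has nonnegative eigenvalues as well as nonnegative entries,
and we shall need both properties.

\subsubsection{A sum rule}

Let $m$, $1/m$ and $e/m$ denote the vectors with components $m_i$, $1/m_i$
and $e_i/m_i$. Equations (\ref{drift}), (\ref{A}) and (\ref{B}) give
\begin{equation}
\tilde A\one=1/m,\qquad \tilde Bm=(1+x)\one+e/m .
\end{equation}
We write Eq.~(\ref{riccati}) as $\tilde X^{-1}\tilde A=\tilde B\tilde X$ and
take the matrix element between $m$ and $\one$. The result is
\begin{equation}\label{sumrule}
\big(m,\tilde X^{-1}(1/m)\big)=(1+x)(\one,\tilde X\one)+(e/m,\tilde X\one).
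\end{equation}
Since $0<\tilde X\le1$ and $m_i\ge1/(2n)$, the last term is at most
$\|e/m\|\le\lambda_s/\sqrt n$.

The matrix $\tilde X^{-1}=1+2\sum_{k\ge1}\tilde\RR^k$ has nonnegative
entries. The numbers $C_{ij}=\frac2nm_i(\tilde X^{-1})_{ij}$ are thus
nonnegative and symmetric, and
\begin{equation}
\big(m,\tilde X^{-1}(1/m)\big)
=\frac12\sum_{ij}C_{ij}\Big(\frac{m_i}{m_j}+\frac{m_j}{m_i}\Big)
\ge\sum_{ij}C_{ij}=(\one,\tilde X^{-1}\one).
\end{equation}
Together with Eq.~(\ref{sumrule}) this means that
\begin{equation}\label{hbound}
\big(\one,h(\tilde\RR)\one\big)\le\frac{\lambda_s}{\sqrt n},
\qquad
h(r)=\frac{1+r}{1-r}-(1+x)\frac{1-r}{1+r}=\frac{4r-x(1-r)^2}{1-r^2}.
\end{equation}

The numerator of $h$ vanishes at $r_+$ and $1/r_+$, where
\begin{equation}
r_+=\frac{\sqrt{1+x}-1}{\sqrt{1+x}+1}.
\end{equation}
Therefore
\begin{equation}
\frac{r_+}{x}\,h(r)=\frac{(r-r_+)(1-r_+r)}{1-r^2}
=r-r_++\frac{r\,(r-r_+)^2}{1-r^2}.
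\end{equation}
By Eq.~(\ref{compare}) the last term is nonnegative on the spectrum of
$\tilde\RR$. It follows that
\begin{equation}
R^{(n)}_\infty\le(\one,\tilde\RR\one)\le r_++\frac{r_+\lambda_s}{x\sqrt n}.
\end{equation}
For $n\to\infty$ we obtain $R_\infty\le r_+$, which is the left inequality in
Eqs.~(\ref{main}) and (\ref{mainb}).

\subsection{Lower bound on the reflectance}

\subsubsection{Reflectance and end-to-end distance}

Let
\begin{equation}
d=\av{|\rr_\tau|}=2\av{|Z_\tau|}
\end{equation}
be the mean distance between emission and absorption of a photon which starts
isotropically in the \emph{infinite} medium. We claim that
\begin{equation}\label{betad}
\beta\le d .
\end{equation}

In the channel model, let a photon start in channel $m_i$, and let $N$ be the
number of its later crossings of the plane $z=0$. Each excursion to either
side of the plane is a reflection from a half-space. Hence $N\ge k$ with
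probability $(\RR^k\one)_i$, and
\begin{equation}
\av{\sgn Z_\tau}_i=\av{(-1)^N}_i
=1+2\sum_{k\ge1}(-1)^k(\RR^k\one)_i=(X\one)_i .
\end{equation}
Now let $\mu_0$ be uniform over the $2n$ channels. The rates are symmetric,
so the process $\mu_\ell$ is reversible, and $(\mu_0,Z_\ell)$ has the same
distribution as $(\mu_\ell,Z_\ell)$. Therefore
\begin{equation}
(\one,X\one)=2\av{\mu_0\sgn Z_\tau}=2\av{\mu_\tau\sgn Z_\tau}
=2\int_0^\infty e^{-\ell}\,\frac{d}{d\ell}\av{|Z_\ell|}d\ell
=2\av{|Z_\tau|}.
\end{equation}
The function $(1-r)/(1+r)$ is convex on $(-1,1)$. Jensen's inequality,
applied to the spectral decomposition of $\RR$, gives
$(1-R^{(n)}_\infty)/(1+R^{(n)}_\infty)\le(\one,X\one)$. Taking $n\to\infty$
proves Eq.~(\ref{betad}).

From here on we use the true, continuous directions. It remains to show that
\begin{equation}\label{goal}
d^{-2}>1+\tfrac23x .
\end{equation}

We use the familiar Legendre expansion of the infinite-medium propagator. For
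$p>0$ let
\begin{equation}
G_0(k,p)=\int_0^\infty e^{-p\ell}\av{e^{ikZ_\ell}}d\ell .
\end{equation}
This is the first diagonal element of the inverse of
$p+\lambda_s(1-\PP)-ik\mu$ in the orthonormal Legendre basis. In that basis
the operator is tridiagonal. Its off-diagonal elements are
$-ikl/\sqrt{4l^2-1}$, $l\ge1$, and its diagonal elements are
\begin{equation}
\sigma_l=p+\lambda_l,\qquad \lambda_l=\lambda_s\av{1-P_l(\cos\gamma)}\ge0 .
\end{equation}
Let $G_l$ be the first diagonal element of the inverse of the block with
degrees $\ge l$. The Hermitian part of this block is at least $p$, so the
inverse exists and $\operatorname{Re}G_l>0$. Multiplying the basis vector of
degree $j$ by $i^j$ makes the matrix real, so that $G_l>0$. Block inversion
gives
\begin{equation}\label{cf}
G_0=\frac1{p+\frac13k^2G_1},\quad
G_1=\frac1{\sigma_1+\frac4{15}k^2G_2},\quad
G_2=\frac1{\sigma_2+\frac9{35}k^2G_3},\quad
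0<G_3\le\frac1{\sigma_3}.
\end{equation}

The rates $\lambda_l$ are constrained by the positivity of the phase
function. We have $1-P_2(t)=\frac32(1-t)(1+t)$ and
$1-P_3(t)=(1-t)[1+\frac52t(1+t)]$. Let $c\in[-1,1]$ be the mean of
$\cos\gamma$ taken with the additional weight $1-\cos\gamma$. Using the
convexity of $t(1+t)$, we find
\begin{equation}\label{rates}
\lambda_1=x,\qquad\lambda_2=\tfrac32(1+c)\,x\le3x,\qquad
\lambda_3\ge\big[1+\tfrac52c(1+c)\big]x .
\end{equation}

\subsubsection{Weak and moderate absorption, $x\ge3/4$}

We set $p=1$ and use $|Z|=\frac2\pi\int_0^\infty(1-\cos kZ)k^{-2}dk$.
Replacing $G_3$ by $1/\sigma_3$ in Eq.~(\ref{cf}) lowers $G_2$, raises $G_1$
and lowers $G_0$. Hence
\begin{equation}\label{dint}
\frac d2=\frac2\pi\int_0^\infty\frac{1-G_0}{k^2}\,dk
\le\frac2\pi\int_0^\infty\frac{n_0+c_2k^2}{c_0+c_1k^2+c_2k^4}\,dk
=\frac{n_0/\sqrt{c_0}+\sqrt{c_2}}{\sqrt{c_1+2\sqrt{c_0c_2}}},
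\end{equation}
where
\begin{equation}
n_0=\tfrac13\sigma_2\sigma_3,\quad c_0=\sigma_1\sigma_2\sigma_3,\quad
c_1=\tfrac9{35}\sigma_1+\tfrac4{15}\sigma_3+\tfrac13\sigma_2\sigma_3,\quad
c_2=\tfrac3{35}.
\end{equation}
With $V=\sqrt{\sigma_2\sigma_3/3}+\sqrt{9\sigma_1/35}$, the last expression
in Eq.~(\ref{dint}) has the numerator $V/\sqrt{3\sigma_1}$ and the
denominator $\sqrt{V^2+4\sigma_3/15}$. We obtain
\begin{equation}\label{p3}
d^{-2}\ge\frac34(1+x)+\frac{3}{5Y^2},\qquad
Y=\sqrt{\frac{\sigma_2}{\sigma_1}}+\sqrt{\frac{27}{35\sigma_3}} .
\end{equation}
For $x\ge3$ the first term is already at least $1+\frac23x$, and
Eq.~(\ref{goal}) follows.

For $\frac34\le x<3$ it suffices to show $Y<6/\sqrt{5(3-x)}$. In view of
Eq.~(\ref{rates}), this follows from
\begin{equation}\label{Yineq}
\sqrt{1+\frac{1+3c}{2}\,\frac{x}{1+x}}
+\sqrt{\frac{27/35}{1+[1+\frac52c(1+c)]x}}<\frac{6}{\sqrt{5(3-x)}} .
\end{equation}
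Fix $c$. The first term has $x$ derivative at most $(1+x)^{-2}<\frac13$, and
the second term decreases with $x$. The right side has derivative at least
$8/(9\sqrt5)>\frac13$. So we need to check only $x=\frac34$, where
Eq.~(\ref{Yineq}), multiplied by $\sqrt{7/4}$, reads
\begin{equation}\label{check}
\sqrt{\frac{17+9c}{8}}+\sqrt{\frac{54/5}{14+15c+15c^2}}<\sqrt{\frac{28}5}.
\end{equation}
Since $\sqrt y\le\frac34+\frac y3$, the first root is at most
$\frac{35}{24}+\frac38c$. The second root is at most $\frac9{10}-\frac38c$,
because
\begin{equation}
(12-5c)^2(14+15c+15c^2)-1920=(96+480c+710c^2)-1425c^3+375c^4\ge0 .
\end{equation}
Indeed, the quadratic in the last parentheses has negative discriminant,
which settles $c\le0$. For $0\le c\le1$ that quadratic is at least $1286c^2$,
and $1286-1425c+375c^2\ge236$. The left side of Eq.~(\ref{check}) is thus at
most $283/120$, whose square is less than $5.57<28/5$. This proves
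Eq.~(\ref{goal}) for $x\ge\frac34$.

\subsubsection{Strong absorption, $x\le3/4$}

In this range the paths are fairly straight, and we use the moments of
$\xi=|\rr_\ell|/\ell$. A bar denotes the average over paths and over $\ell$
with the probability density $\ell e^{-\ell}$. Then $d=\overline\xi$. We put
$\eta=(1+\frac23x)^{-1}$, so that the aim is $d<\sqrt\eta$.

Since $0\le\xi\le1$, we have $(\xi+\sqrt\eta)^2\le2(1+\eta)$, and hence
\begin{equation}
2\sqrt\eta\,(\xi-\sqrt\eta)=\xi^2-\eta-(\xi-\sqrt\eta)^2
\le\xi^2-\eta-\frac{(\xi^2-\eta)^2}{2(1+\eta)} .
\end{equation}
Averaging gives
\begin{equation}\label{cert}
4\sqrt\eta\,(1+\eta)(d-\sqrt\eta)\le
2(1+2\eta)\big(\overline{\xi^2}-\eta\big)-\big(\overline{\xi^4}-\eta^2\big).
\end{equation}

By isotropy $\av{|\rr_\ell|^2}=3\av{Z_\ell^2}$ and
$\av{|\rr_\ell|^4}=5\av{Z_\ell^4}$. Expanding Eq.~(\ref{cf}) in $k$, we find
\begin{equation}\label{moments}
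\int_0^\infty e^{-p\ell}\av{|\rr_\ell|^2}d\ell=\frac{2}{p^2\sigma_1},\qquad
\int_0^\infty e^{-p\ell}\av{|\rr_\ell|^4}d\ell
=\frac{24}{p^2\sigma_1^2}\Big(\frac{5}{9p}+\frac{4}{9\sigma_2}\Big).
\end{equation}
By the convolution theorem, $\prod_{j=0}^M(p+\nu_j)^{-1}$ is the Laplace
transform of $(\ell^M/M!)\langle\exp(-\ell\sum_j\nu_jD_j)\rangle$, where the
$D_j\ge0$ are uniformly distributed on the simplex $\sum_jD_j=1$.

For the second moment this gives, after an integration by parts,
\begin{equation}
\overline{\xi^2}=\int_0^1\frac{2(1-t)}{(1+xt)^2}\,dt
=\int_0^1\frac{2t}{1+xt}\,dt .
\end{equation}
We insert the identity
\begin{equation}\label{expand}
\frac1{1+xt}=\eta-x\eta^2\big(t-\tfrac23\big)
+x^2\eta^2\,\frac{(t-\frac23)^2}{1+xt}.
\end{equation}
The linear term integrates to zero, and we are left with
\begin{equation}\label{second}
\overline{\xi^2}-\eta=x^2\eta^2J,\qquad
J=\int_0^1\frac{2t\,(t-\frac23)^2}{1+xt}\,dt .
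\end{equation}

The same representation shows that the fourth moment decreases with
$\lambda_2$. It is bounded below by its value at $\lambda_2=3x$, which is the
fourth moment of a worm-like chain \cite{hermans52}. Thus
\begin{equation}
\overline{\xi^4}\ge\av{(1+xW)^{-2}},
\end{equation}
where, on the simplex with $M=4$, the variable $W$ equals $D_1+D_2$ with
probability $\frac59$ and $D_1+D_2+3D_3$ with probability $\frac49$. The
first three moments of these two sums are $\frac25,\frac3{15},\frac4{35}$ and
$1,\frac{18}{15},\frac{58}{35}$. Hence $\av W=\frac23$,
$\av{W^2}=\frac{29}{45}$ and $\av{W^3}=\frac45$, so that
\begin{equation}
\av{(W-\tfrac23)^2}=\tfrac15,\qquad
\av{W(W-\tfrac23)^2}=\tfrac15\cdot\tfrac{32}{27}.
\end{equation}
The analogue of Eq.~(\ref{expand}) for the square is
\begin{equation}
\frac1{(1+xW)^2}=\eta^2-2x\eta^3\big(W-\tfrac23\big)
+x^2\eta^2\big(W-\tfrac23\big)^2
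\Big[\frac{2\eta}{1+xW}+\frac1{(1+xW)^2}\Big].
\end{equation}
The square bracket is convex in $W$. Jensen's inequality with the weight
$(W-\frac23)^2$ yields
\begin{equation}\label{fourth}
\overline{\xi^4}-\eta^2\ge\tfrac15x^2\eta^2\,q\,(2\eta+q),\qquad
q=\big(1+\tfrac{32}{27}x\big)^{-1}.
\end{equation}

By Eqs.~(\ref{second}) and (\ref{fourth}), the right side of Eq.~(\ref{cert})
is negative if
\begin{equation}\label{last}
10\,(1+x)J<(1+x)q\cdot\Big(1-\frac{1-q}{1+2\eta}\Big).
\end{equation}
The left side increases with $x$, because $(1+x)/(1+xt)$ does so for $t\le1$.
On the right, $(1+x)q$ and the last factor are positive and decreasing. It is
again enough to check $x=\frac34$. There $\eta=\frac23$ and $q=\frac9{17}$,
and the right side equals $855/1156>0.73$. Furthermore
$J=8-\frac{128}9\ln\frac74$, and $\ln\frac74>0.5596$ shows that the left side
is less than $0.722$.

Equation (\ref{goal}) now holds for all $x>0$. Together with
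Eq.~(\ref{betad}) it proves the right inequality in Eqs.~(\ref{main}) and
(\ref{mainb}).

\subsection{Optimality of the constants}

For pure backscattering, $\gamma=\pi$, we have $\lambda_t=2\lambda_s$. Each
pair of directions $\pm\mu$ in Eq.~(\ref{rte}) then obeys the Kubelka-Munk
equations with $K=\lambda_a/|\mu|$ and $S=\lambda_s/|\mu|$. All pairs have
the same reflectance, and $F=\lambda_a/\lambda_s=2/x$.

Next take a fixed scattering angle $\gamma$ and let $\lambda_s\to0$. Paths
with two or more collisions have probability at most $\lambda_s^2$.
Integrating over the position of a single collision, we get
\begin{equation}
R_\infty=4\lambda_s\av{\frac{\mu\,|\mu'|}{\mu+|\mu'|}\,
\Theta(\mu)\Theta(-\mu')}+O(\lambda_s^2),
\end{equation}
where $\mu$ is uniform on $[-1,1]$ and $\Theta$ is the step function. To
evaluate the average, we hold the two flight directions fixed and average
over the surface normal. Its projection onto the scattering plane has a
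length $\varrho$ with mean $\pi/4$ and an independent uniform angle
$\vartheta$. We may write $\mu=\varrho\sin\vartheta$ and
$\mu'=\varrho\sin(\vartheta-\gamma)$. This gives
\begin{equation}
\lim_{\lambda_s\to0}xF=(1-\cos\gamma)
\left[\int_0^\gamma
\frac{\sin\vartheta\,\sin(\gamma-\vartheta)}
{\sin\vartheta+\sin(\gamma-\vartheta)}\,d\vartheta\right]^{-1}.
\end{equation}
For $\gamma\to0$ the integral behaves as $\gamma^2/6$, and the limit tends to
$3$. Thus $xF$ comes arbitrarily close to $3$.

At fixed $\lambda_s$, the argument of Sec.~\ref{channels} shows that
$R_\infty$ is continuous in $\gamma$. Since $xF=2$ at $\gamma=\pi$, every
value in $[2,3)$ occurs. By the same continuity, both ends of the interval
are also approached by smooth phase functions.

\section{The Kubelka-Munk coefficients}

The reflectance fixes only the ratio $K/S$. To obtain both coefficients one
must also match a length. In the two-flux theory $\beta^2=K/(K+2S)$, and the
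absorbed power decays as $e^{-\alpha z}$ with $\alpha=\beta(K+2S)$. We
\emph{define} $K$ and $S$ by requiring that this theory reproduce the exact
reflectance and the exact mean depth of absorption, $\bar z=1/\alpha$.

Let $j(z)=2\int_{-1}^1\mu I\,d\mu$ and $\Pi(z)=2\int_{-1}^1\mu^2I\,d\mu$. The
absorbed power density is $-dj/dz$, and $j(0)=1-R_\infty$. Multiplying
Eq.~(\ref{rte}) by $\mu$ and integrating gives $d\Pi/dz=-(1+x)j$. Hence
\begin{equation}
\bar z=\frac1{j(0)}\int_0^\infty j\,dz=\frac{\bar\mu}{(1+x)\beta},
\qquad \bar\mu=\frac{\Pi(0)}{1+R_\infty}.
\end{equation}
Here $\bar\mu$ is the mean of $|\mu|$ over all photons crossing the surface.
With $\theta=(1+x)\beta^2$ we obtain the exact expressions
\begin{equation}\label{KS}
K=\frac{\theta}{\bar\mu},\qquad S=\frac{1+x-\theta}{2\bar\mu}.
\end{equation}

Equation (\ref{mainb}) gives $1\le\theta\le1+\frac x3$, and
Eqs.~(\ref{betad}) and (\ref{p3}) give $\theta\le\frac43$. To bound
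$\bar\mu$, note that for $0<a<1$
\begin{equation}
(1+R_\infty)(\bar\mu-a)=\int_0^12\mu(\mu-a)\big[1+I(0,-\mu)\big]d\mu .
\end{equation}
Since $0\le I\le1$, the integral lies between $\frac23-a-\frac13a^3$ and
$\frac43-2a+\frac13a^3$. The first expression is positive at
$a=\frac{16}{27}$, and the second is negative at $a=\frac{20}{27}$. Therefore
$\frac{16}{27}<\bar\mu<\frac{20}{27}$. Restoring the unit of length, we find
for every phase function and every absorption
\begin{equation}\label{KSbounds}
\frac{27}{20}\,\lambda_a<K<\frac94\,\lambda_a,\qquad
\frac9{20}\,\lambda_t<S<\frac{27}{32}\,\lambda_t .
\end{equation}
We do not claim that these four constants are optimal.

\section{Discussion}

We first note what Eq.~(\ref{main}) guarantees in practice. The estimate
$\lambda_a/\lambda_t\approx\frac25F$ is never wrong by more than $20\%$, and
no other constant factor does as well for all media. In the opposite
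direction, we have
\begin{equation}
\Big|\frac{dR_\infty}{d\ln F}\Big|=\frac{R_\infty(1-R_\infty)}{1+R_\infty}
\le3-2\sqrt2 .
\end{equation}
The Kubelka-Munk formula with $K/S=\sqrt6\,\lambda_a/\lambda_t$ therefore
gives $R_\infty$ with an absolute error of at most
$\frac12(3-2\sqrt2)\ln\frac32<0.035$. Two media with the same
$\lambda_a/\lambda_t$ differ in reflectance by less than $0.07$. This is a
rigorous form of van de Hulst's similarity rule \cite{vdh74}, whose parameter
is $s=(1+x)^{-1/2}$.

The bounds carry over to a surface that sends a fraction $R_0$ of the
outgoing flux back into the medium diffusely. The incoming intensity is then
still isotropic, so the familiar expression $R_\infty/(1-R_0R_\infty)$ for
the flux arriving at the surface from inside \cite{saunderson42,sr23} is
exact. It is increasing in $R_\infty$.

The classical values $K=2\lambda_a$, $S=\frac34\lambda_t$ give $xF=\frac83$,
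which lies inside the allowed interval. Equations (\ref{betad}) and
(\ref{p3}) also imply $F\le8/(3x-1)$ for $x>\frac13$. This corresponds to
$S=(3\lambda_t-\lambda_a)/4$ \cite{star88} and is stronger than
Eq.~(\ref{main}) for $x>3$. One-sided estimates of this kind are known from
the extremum principles of neutron transport \cite{buslik69}, and we do not
regard this one as new. It gives no information for $x\le\frac13$.

For isotropic scattering it is known that the Kubelka-Munk expression $r_+$
is the exact albedo for a one-sided isotropic surface source, which differs
from diffuse illumination by a factor $\mu$ in the angular weight (see
Refs.~\cite{myrick11,deon19}). Our result makes $r_+$ an upper bound for all
phase functions. As a check, the benchmark reflectances listed in
Ref.~\cite{selden16} for isotropic scattering and diffuse illumination are
$0.256557$, $0.478025$ and $0.794564$ at $x=\frac73$, $9$ and $99$. They
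correspond to $xF=2.51$, $2.56$ and $2.63$.

The hemispherical projection \cite{zeller26} gives $K=2\lambda_a$ and
$S=2\lambda_s\av\gamma/\pi$, because a randomly oriented plane separates two
directions with probability $\gamma/\pi$. It predicts
$xF=\pi\av{1-\cos\gamma}/\av\gamma$, which tends to zero for small-angle
scattering. By Eq.~(\ref{main}), this prediction can be too small by an
arbitrarily large factor.

The coefficients of Schirmacher and Ruocco \cite{sr23} give $xF=\frac23$.
For diffuse illumination this is too small by a factor between $3$ and
$\frac92$ in every medium, and both coefficients lie outside the ranges
(\ref{KSbounds}). Their equivalence of the diffusion and two-flux equations
is a valid change of variables. The reflectance, however, also depends on
which combination of density $U$ and current $j$ is prescribed at the
surface. They take $(U+j)/2$, which equals the incoming flux when all rays
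run along the normal, whereas here $\bar\mu$ is close to $\frac23$.

Reference \cite{sr23} has in mind a normally incident beam and strong
scattering. For such a beam no two-sided law like Eq.~(\ref{main}) can hold
at all absorptions. With a fixed angle $\gamma<\pi/2$, a photon needs at
least two collisions to return, so the reflectance is $O(x^2)$ and $xF$
diverges as $x\to0$. Diffuse illumination, as assumed by Kubelka and Munk, is
thus essential to our result. We have not treated finite slabs, specular
internal reflection or polarization.

\section{Conclusion}

For a diffusely illuminated semi-infinite medium we have determined all
values of the Kubelka-Munk function, in units of $\lambda_a/\lambda_t$, that
are compatible with three-dimensional radiative transfer. They fill the
interval $[2,3)$. The lower end is attained by pure backscattering, and the
upper end is approached by small-angle scattering in a strong absorber. If
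the mean depth of absorption is matched as well, $K/\lambda_a$ and
$S/\lambda_t$ are each confined to a fixed interval. The proportionality
between $K/S$ and $\lambda_a/\lambda_t$ thus holds to within $20\%$ without
any assumption of diffusive transport.

\end{document}
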